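\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\XM}{{\mathbb X}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Qq}{{\cal Q}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
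\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\hs}{{\rm hs}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\title{The Lyapunov spectrum of disordered wires\\ with unequal channel velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov spectrum of a weakly disordered wire is determined without assuming the random phase property. For the Anderson model on a tube of odd width with magnetic flux, and for Wegner models with an arbitrary transverse Hamiltonian in all three symmetry classes, the leading coefficient of every exponent of the elliptic channels is found in closed form at finite width. It is a logarithmic derivative of a quotient of Hurwitz determinants in the channel velocities. The limiting invariant measures on the isotropic Grassmannians are explicit as well. They show that the random phase property and the formula derived from it are false for the magnetic Anderson model, and both are also disproved without flux. For a continuous wire with matrix white noise and an arbitrary transverse Hamiltonian, the same method gives all Lyapunov exponents exactly, at every energy and disorder strength and in all three classes.
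\end{abstract}

\section{Introduction}

Wave functions in a disordered wire with $L$ channels decay at rates given by the Lyapunov exponents $\gamma_1\geq\ldots\geq\gamma_L\geq0$ of a product of random transfer matrices, and $1/\gamma_L$ is the localization length. At weak disorder $\lambda$, the exponents belonging to the $N$ propagating (elliptic) channels are of order $\lambda^2$. Their coefficients are averages with respect to an invariant measure on a flag manifold, and the difficulty is to find this measure. The DMPK theory (see \cite{Bee}) avoids the problem by postulating that all channels are statistically equivalent. In a microscopic model, however, each channel has its own velocity.

R\"omer and Schulz-Baldes \cite{RS} proposed a weaker postulate, the {\it random phase property} (RPP). Bring the transfer matrices into a normal form $\Rr e^{\lambda\Pp}$ in which $\Rr$ rotates the elliptic channels. The RPP says that the invariant measure is unique and that its elliptic part tends to the Haar measure as $\lambda\to0$. The main theorem of \cite{RS} deduces an equidistant Lyapunov spectrum from this hypothesis, and \cite{LSS} extends the deduction to all symmetry classes. The RPP was proved by Sadel and Schulz-Baldes \cite{SS} for the Wegner orbital model, where all velocities are equal. They also showed that, in the absence of hyperbolic channels, the limit measure in general solves a Fokker--Planck equation. For the Anderson model, the rigorous expansion of \cite{SB} contains undetermined moments of the invariant measure, and diffusion limits on the scale $\lambda^{-2}$ were obtained in \cite{BR,SV}. Xie, Kravtsov and M\"uller \cite{XKM} solved a ladder with two unequal channels and observed that the DMPK equation does not suffice there.

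In this paper we remove the RPP from the theorem of \cite{RS} (Theorem~\ref{theo-pert}), and we solve the resulting Fokker--Planck equation for any number of channels with arbitrary velocities, provided the entries of the potential have the variances of a Gaussian ensemble (Theorem~\ref{theo-main}). Let us describe the outcome for the Hamiltonians
\begin{equation}
\label{eq-H}
(H\psi)_n\;=\;\psi_{n+1}+\psi_{n-1}+(A+\lambda w_n)\psi_n\;,\qquad\psi_n\in\KM^L\;.
\end{equation}
Here $\KM=\RM,\CM,\HM$ has real dimension $\beta=1,2,4$, the matrix $A=A^*$ is fixed with eigenvalues $\epsilon_a$, and the $w_n=w_n^*$ are i.i.d., centered and bounded. At energy $E$, channel $a$ is elliptic if $E-\epsilon_a=2\cos\eta_a$ with $\eta_a\in(0,\pi)$, and then $v_a=\sin\eta_a$ is called its velocity. The energies $\epsilon_a\pm2$ are the band edges. With $e_i$ the elementary symmetric polynomials in $v_1,\ldots,v_N$ ($e_0=1$, and $e_i=0$ unless $0\leq i\leq N$), set
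\begin{equation}
\label{eq-Hurwitz}
\Delta_j\;=\;\det\,(e_{2b-a})_{1\leq a,b\leq j}\;,\qquad\Delta_0=\Delta_{-1}=1\;,\qquad
D\;=\;\sum_{a=1}^N\frac1{v_a}\,\frac{\partial}{\partial v_a}\;.
\end{equation}
The $\Delta_j$ are the Hurwitz determinants of the polynomial $\prod_a(z+v_a)$.

In the Anderson model on a tube, $A=e^{\imath\varphi}S_2+e^{-\imath\varphi}S_2^*$ with the cyclic shift $S_2$, and $w_n$ is diagonal with i.i.d.\ entries of unit variance. Let $L$ be odd and $L\varphi\notin\pi\ZM$. We prove that, for all but finitely many energies,
\begin{equation}
\label{eq-magnetic}
\gamma_{L+1-j}\;=\;\frac{\lambda^2}{8L}\;D\log\frac{\Delta_j}{\Delta_{j-2}}\;+\;\Oo(\lambda^3)\;,\qquad j=1,\ldots,N\;.
\end{equation}
In particular, the inverse localization length is
\begin{equation}
\label{eq-smallest}
\gamma_L\;=\;\frac{\lambda^2}{8L}\;\frac{\sum_av_a^{-1}}{\sum_av_a}\;+\;\Oo(\lambda^3)\;.
\end{equation}
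No limit of large width is taken. The RPP predicts $\frac{\lambda^2}{8L}(\frac1N\sum_av_a^{-1})^2(2j-1)$ in place of \eqref{eq-magnetic}, see \cite[Section~7]{RS}. It thus overestimates $\gamma_L$ by the ratio of the arithmetic to the harmonic mean of the velocities. Equidistance fails too: for $N=3$, the second difference of the three exponents has leading term $\frac{\lambda^2}{16L}\sum_{a<b}(v_a^{-1}-v_b^{-1})^2$.

For Wegner models, where $A$ is arbitrary and $w_n$ has the covariance of a Gaussian ensemble with off-diagonal variance $\sigma^2$, there are similar formulas in all three classes. Formula \eqref{eq-smallest} then holds with $\frac{\sigma^2}{4\beta}$ in place of $\frac1{8L}$, so the factors $2$ between the three localization lengths are exact to leading order at every width. For the Anderson tube without flux, we show that the RPP fails at every energy off the band edges at which $N\geq2$ (Theorem~\ref{theo-real}).

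The identity behind these formulas is not perturbative. It also gives the exact Lyapunov spectrum of $-\frac{d^2}{dx^2}+A+W(x)$ with matrix white noise $W$, for all $A$, all three classes, all energies and all disorder strengths (Theorem~\ref{theo-exact}). The closest earlier result is due to Grabsch \cite{Gra}, who obtained the case $\beta=2$, $A=0$ and left the other two classes open. The stationary law of the Riccati matrix, which determines the sum of the exponents, was found by Fyodorov and Le Doussal \cite{FL} for $\beta=2$ and by Fyodorov \cite{Fyo} for all three classes. The function $S$ in Section~\ref{sec-identity} extends the exponent in the stationary densities of these papers.

Let us also say what is not achieved. The error terms for lattice models are not uniform in $L$ or $E$, and band edges are covered only for the continuous wire. We have no general closed formula for the tube without flux or for even tubes with $|E|<2$, and the Ando model is not treated.

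\section{Isotropic frames and Grassmannians}
\label{sec-frames}

For matrices over $\KM$, let $\Tr$ be the real part of the sum of the diagonal entries, and $\langle B,B'\rangle=\Tr(B^*B')$ with norm $\|\cdot\|$. A self-adjoint $k\times k$ matrix has $k$ real eigenvalues, and $\det$ is their product. Singular values $s_1\geq s_2\geq\ldots$ are likewise counted without Kramers doubling, and $|b|=\det(b^*b)^{1/2}$. The group $\HS(2N,\KM)$, with Lie algebra $\hs(2N,\KM)$, consists of the matrices with $\Tt^*\Jj\Tt=\Jj$, where $\Jj=\left(\begin{smallmatrix}0&-\one\\\one&0\end{smallmatrix}\right)$. The Lyapunov exponents of a random product are $\gamma_p=\lim_n\frac1n\EE\log s_p(\Tt_n\cdots\Tt_1)$.

It is essential below that frames are not orthonormalized. For $1\leq k\leq N$ let
$$
\XM_k\;=\;\Bigl\{X=\tbinom QP\;\Big|\;Q,P\in\KM^{N\times k},\;Q^*P=P^*Q,\;{\rm rank}\,X=k\Bigr\}\;,\qquad
\GM_k\;=\;\XM_k/{\rm GL}(k,\KM)\;.
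$$
The isotropic Grassmannian $\GM_k$ is compact and connected. The unitaries in $\HS(2N,\KM)$ act transitively on it, and their invariant probability measure $dV$ is called the Haar measure.

For $\Yy\in\hs(2N,\KM)$ set $\partial_\Yy f(X)=\frac d{dt}f(e^{t\Yy}X)|_{t=0}$. Let $g(X)=\frac12\log\det(X^*X)$. The cocycle $g(\Tt,V)=g(\Tt X)-g(X)$ depends only on the span $V$ of $X$. We call
$$
f\;=\;\alpha\,g+u\;,\qquad\alpha\in\RM\;,\quad u\in C^\infty(\GM_k)\;,
$$
{\it admissible of weight $\alpha$}. Then $f\circ\Tt$ is admissible of the same weight, and $\partial_\Yy f\in C^\infty(\GM_k)$.

\begin{lemma}
\label{lem-sing}
The function $V\mapsto\sum_{p\leq k}\log s_p(\Tt)-g(\Tt,V)$ is non-negative, and its Haar integral is bounded uniformly in $\Tt\in\HS(2N,\KM)$.
\end{lemma}

\Proof Non-negativity is the variational characterization of singular values. By the Cartan decomposition we may assume $\Tt=\diag(s_1,\ldots,s_N,s_1^{-1},\ldots,s_N^{-1})$. Let $\Phi_1$ be the top $k\times k$ block of an orthonormal frame of $V$. Dropping the other rows gives $g(\Tt,V)\geq\sum_{p\leq k}\log s_p+\log|\Phi_1|$. As $|\Phi_1|^2$ is a non-zero real analytic function on $\GM_k$, its logarithm is integrable.
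\eop

The map $X\mapsto Q^*P-P^*Q$ into the anti-self-adjoint matrices is a submersion where $X$ has rank $k$. Hence
$$
d\omega\;=\;\delta(Q^*P-P^*Q)\,dQ\,dP
$$
is a smooth measure on $\XM_k$, invariant under $\HS(2N,\KM)$. There are $2\beta Nk$ real variables and $(\beta-1)k+\frac\beta2k(k-1)$ quadratic constraints. Right multiplication by $b\in{\rm GL}(k,\KM)$ therefore multiplies $\omega$ by $|b|^{d}$, where
\begin{equation}
\label{eq-d}
d\;=\;\beta(2N-k-1)+2\;.
\end{equation}
Writing $X=\Phi b$ with an orthonormal frame $\Phi$ of $V$, it follows that
\begin{equation}
\label{eq-polar}
d\omega\;\propto\;|b|^d\,db\,dV\;,
\end{equation}
where $db$ is the Haar measure of ${\rm GL}(k,\KM)$.

Set $M=Q^*Q$, with eigenvalues $m_1,\ldots,m_k$. They are positive $\omega$-almost everywhere, and
\begin{equation}
\label{eq-gauss}
\int\delta(Q^*P-P^*Q)\,e^{-\|P\|^2}dP\;\propto\;\prod_{i<j}(m_i+m_j)^{-\frac\beta2}\prod_im_i^{-\frac{\beta-1}2}\;\propto\;\int_{Y^*=-Y}e^{-\|QY\|^2}dY\;,
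\end{equation}
with $Y\in\KM^{k\times k}$. To see this, take $M$ diagonal. The left side is the density at $0$ of a Gaussian matrix whose entries with $i\leq j$ are independent with variances proportional to $m_i+m_j$. On the right side $\|QY\|^2=\sum_{i,j}m_i|Y_{ij}|^2$. Multiplying \eqref{eq-gauss} by the Jacobian $\prod_{i<j}|m_i-m_j|^\beta\prod_im_i^{\beta(N-k+1)/2-1}$ of the singular value decomposition of $Q$ gives the locally integrable weight
\begin{equation}
\label{eq-J}
J_k(m)\;=\;\prod_{i<j}\frac{|m_i-m_j|^\beta}{(m_i+m_j)^{\beta/2}}\;\prod_im_i^{\frac{\beta(N-k)-1}2}\;.
\end{equation}

\section{An integration by parts formula}
\label{sec-identity}

Fix a self-adjoint $N\times N$ matrix $A$ and an orthonormal basis $(B_i)$ of the real space of such matrices. Consider the following vector fields on $\XM_k$:
$$
\partial_i:\;(\dot Q,\dot P)=(0,B_iQ)\;,\qquad
\Ff:\;(\dot Q,\dot P)=(P,AQ)\;,\qquad
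\Vv:\;\dot X=\tfrac12\,XM\;.
$$
The operator $\Lambda=\sum_i\partial_i^2$ describes the noise and $\Ff$ the free motion. The field $\Vv$ changes the frame but not its span, so $\Vv f=\frac\alpha2\Tr M$ for $f$ admissible of weight $\alpha$. With $C=Q^*P=C^*$, set
$$
K=\Tr(P^*P-Q^*AQ)\;,\qquad U=\Tr(MC)\;,\qquad R=\tfrac13\Tr M^3\;,\qquad S=K-U+R\;.
$$

\begin{proposi}
\label{prop-ibp}
Let $f$ be admissible of weight $\alpha$.

\noindent{\rm (i)} For every $A$ and $T>0$, the measure $e^{-S/T}\omega$ is finite and
$$
\int(T\Lambda+\Ff)f\;e^{-S/T}d\omega\;=\;\frac\alpha2\int\Tr M\;e^{-S/T}d\omega\;.
$$
{\rm (ii)} If $A<0$, the measure $e^{-K}\omega$ is finite. If moreover $\Ff f=0$, then
$$
\int\Lambda f\;e^{-K}d\omega\;=\;\frac\alpha2\int\Tr M\;e^{-K}d\omega\;.
$$
\end{proposi}

\Proof Completing the square gives
\begin{equation}
\label{eq-square}
S\;=\;\|P-\tfrac12QM\|^2-\Tr(Q^*AQ)+\tfrac1{12}\Tr M^3\;.
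\end{equation}
The shift of $P$ by $\frac12QM$ does not change $Q^*P-P^*Q$. By \eqref{eq-gauss} and \eqref{eq-J}, the function $(1+\Tr M)e^{-S/T}$ is thus integrable. For $A<0$ the same holds for $e^{-K/2}$, and hence for any polynomial times $e^{-K}$.

The fields $\partial_i$ and $\Ff$ preserve $\omega$. To find the divergence of $\Vv$, let $(b_j)$ be an orthonormal basis of the self-adjoint $k\times k$ matrices, so that $\sum_jb_j^2=(1+\frac\beta2(k-1))\one$. Then $\Vv=\frac12\sum_j\langle M,b_j\rangle\Vv_j$, where $\Vv_j:\dot X=Xb_j$ has divergence $d\,\Tr b_j$. By \eqref{eq-d},
$$
\dv\Vv\;=\;\frac d2\Tr M+\sum_j\Tr(Mb_j^2)\;=\;\bigl(\beta(N-1)+2\bigr)\Tr M\;.
$$
This coincides with $\Lambda K=2\sum_i\Tr(Q^*B_i^2Q)$. As $\Lambda U=\Lambda R=0$,
\begin{equation}
\label{eq-div}
\Lambda S\;=\;\Lambda K\;=\;\dv\Vv\;.
\end{equation}

Next write $\nabla=\sum_iB_i\partial_i$. One has $\nabla K=PQ^*+QP^*$, $\nabla U=QMQ^*$ and $\nabla R=0$, whence
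$$
\|\nabla K\|^2=2\Tr(C^2+MP^*P)\;,\qquad\langle\nabla K,\nabla U\rangle=2\Tr(M^2C)\;,\qquad\|\nabla U\|^2=\Tr M^4\;.
$$
From $\Ff M=2C$, $\Ff C=P^*P+Q^*AQ$, $\Vv M=M^2$ and $\Vv C=\frac12(MC+CM)$ one obtains
\begin{align*}
\Ff K&=0\;,&\Vv K&=\Tr\bigl(M(P^*P-Q^*AQ)\bigr)\;,\\
\Ff U&=\Tr\bigl(2C^2+M(P^*P+Q^*AQ)\bigr)\;,&\Vv U&=2\Tr(M^2C)\;,\\
\Ff R&=2\Tr(M^2C)\;,&\Vv R&=\Tr M^4\;.
\end{align*}
Comparing terms shows $\|\nabla S\|^2=\Vv S-\Ff S$ and $\|\nabla K\|^2=\Vv K+\Ff U$. Together with \eqref{eq-div}, this gives
\begin{equation}
\label{eq-pointwise}
(T\Lambda-\Ff)e^{-S/T}=-\dv(e^{-S/T}\Vv)\;,\qquad
\Lambda e^{-K}=\Ff(Ue^{-K})-\dv(e^{-K}\Vv)\;.
\end{equation}

It remains to integrate by parts. The function $\psi=\log\Tr\bigl(X^*X+(X^*X)^{-1}\bigr)$ is proper on $\XM_k$, and $|f|\leq c\,\psi$. The first and second derivatives of $X^*X$ along any $\partial_\Yy$ lie between $\pm c\,X^*X$, so those of $\psi$ are bounded. Also $|\Vv\psi|\leq\Tr M$. Let $f_n=f\,\chi(\psi/n)$ with $\chi\in C_c^\infty(\RM)$ equal to $1$ near $0$. Then $|\Lambda f_n|+|\Ff f_n|\leq c$ and $|\Vv f_n|\leq c\Tr M$, uniformly in $n$. Testing \eqref{eq-pointwise} against $f_n$ yields
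$$
\int(T\Lambda+\Ff-\Vv)f_n\;e^{-S/T}d\omega=0\;,\qquad\int(\Lambda+U\Ff-\Vv)f_n\;e^{-K}d\omega=0\;,
$$
and dominated convergence concludes the proof.
\eop

\section{Exact Lyapunov spectrum of the continuous wire}
\label{sec-exact}

Consider $-\psi''+(A+W(x))\psi=E\psi$ for $\psi(x)\in\KM^N$, where $W$ is self-adjoint Gaussian white noise with $\EE\,\langle W(x),B\rangle\langle W(y),B\rangle=2T\|B\|^2\delta(x-y)$ for $B=B^*$. Let $\Tt_x\in\HS(2N,\KM)$ be the fundamental solution of the stochastic differential equation for $(\psi,\psi')$, and $\gamma_p=\lim_x\frac1x\EE\log s_p(\Tt_x)$.

\begin{theo}
\label{theo-exact}
For $\KM=\RM,\CM,\HM$, every $A=A^*$, $E\in\RM$, $T>0$ and $1\leq k\leq N$,
$$
\gamma_1+\ldots+\gamma_k\;=\;-\frac T2\,\frac{\partial}{\partial E}\log\int_{\RM_+^k}dm\;J_k(m)\;e^{-\frac1T\sum_i(\frac1{12}m_i^3+Em_i)}\int du\;e^{\frac1T\sum_im_i\,u_i^*Au_i}\;,
$$
where $du$ is the uniform measure on orthonormal systems $(u_1,\ldots,u_k)$ in $\KM^N$.
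\end{theo}

\Proof Replace $A$ by $A-E$ in Section~\ref{sec-identity}. Then $\Tt_xX$ is a diffusion with generator $T\Lambda+\Ff$. By \eqref{eq-square}, \eqref{eq-gauss} and \eqref{eq-J}, the integral in the theorem equals $Z=\int e^{-S/T}d\omega$ up to a factor independent of $E$. Let $\nu$ be the image of $Z^{-1}e^{-S/T}\omega$ on $\GM_k$. The semigroup of the diffusion preserves $C^\infty(\GM_k)$, so Proposition~\ref{prop-ibp}(i) with $\alpha=0$ shows that $\nu$ is stationary. By It\^o's formula and the case $f=g$,
$$
\frac1x\int\EE\,g(\Tt_x,V)\,\nu(dV)\;=\;\int(T\Lambda+\Ff)g\;d\nu\;=\;\frac1{2Z}\int\Tr M\,e^{-S/T}d\omega\;=\;-\frac T2\,\partial_E\log Z\;.
$$
The functions $V\mapsto\frac1x\EE[\sum_{p\leq k}\log s_p(\Tt_x)-g(\Tt_x,V)]$ are bounded by $\frac{2k}x\EE\log s_1(\Tt_x)\leq c$ for $x\geq1$. They tend to $0$ in $L^1(dV)$ by Lemma~\ref{lem-sing}. Since $\nu$ is absolutely continuous by \eqref{eq-polar}, they tend to $0$ in $L^1(\nu)$ as well.
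\eop

The integral is an entire function of $E$, positive on the real axis. So the theorem describes exactly how the singularities of perturbation theory at the internal band edges, here the eigenvalues of $A$, are smoothed out in this model.

\section{Perturbation theory without the random phase property}
\label{sec-pert}

We now turn to the setting of \cite{RS}. Let $\Tt_n=\Rr e^{\lambda\Pp_n}\in\HS(2L,\KM)$ with i.i.d., centered and bounded $\Pp_n\in\hs(2L,\KM)$. There are $N\geq1$ elliptic and $L_h=L-N$ hyperbolic channels. Thus $\KM^{2L}=\Ee_u\oplus\Ee_e\oplus\Ee_s$ is a sum of coordinate subspaces, $\Jj$ preserves $\Ee_e=\KM^{2N}$ and exchanges the other two, and in this grading
$$
\Rr\;=\;\diag\bigl(\kappa,\Rr_\eta,(\kappa^*)^{-1}\bigr)\;,\qquad
\Rr_\eta\;=\;\begin{pmatrix}\cos\eta&-\sin\eta\\\sin\eta&\cos\eta\end{pmatrix}\;.
$$
Here $\eta=\diag(\eta_1,\ldots,\eta_N)$ is real and $\kappa$ is diagonal with entries of modulus larger than $1$. The blocks of $\Pp$ are denoted by $\Pp_{ee},\Pp_{eu}$, and so on. Let $\Theta$ be the closed group generated by $\Rr_\eta$, and define
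$$
\Qq=\tfrac12\,\EE(\Pp_{es}\Pp_{se}-\Pp_{eu}\Pp_{ue})\;,\qquad
\Ll_\Uu=\tfrac12\,\EE\,\partial^2_{\Uu\Pp_{ee}\Uu^{-1}}+\partial_{\Uu\Qq\Uu^{-1}}\;,\qquad
\Ll=\int_\Theta\Ll_\Uu\,d\Uu\;.
$$
The proof below shows that $\Qq\in\hs(2N,\KM)$. Diagonalizing the averaged covariance gives $\Ll=\sum_i\partial_{\Yy_i}^2+\partial_{\bar\Qq}$. Here $\bar\Qq$ is the average of $\Uu\Qq\Uu^{-1}$, and the $\Yy_i$ span the smallest $\Theta$-invariant subspace $\mathfrak s$ containing the support of $\Pp_{ee}$. We use a coupling hypothesis of the kind introduced in \cite{SS}:

\vspace{.2cm}

\noindent(C) The group generated by $\exp(\mathfrak s)$ acts transitively on each $\GM_k$.

\vspace{.2cm}

\noindent Under (C), the theorems of H\"ormander and Bony and the Fredholm alternative have the following consequence \cite[Sections~2 and 3]{SS}. There is exactly one probability measure $\nu_k$ on $\GM_k$ with $\int\Ll u\,d\nu_k=0$ for all smooth $u$, and every smooth function with vanishing $\nu_k$-integral equals $\Ll u$ for some smooth $u$. Since $\Ll$ commutes with $\Theta$, the measure $\nu_k$ is $\Theta$-invariant, and $u$ can be chosen $\Theta$-invariant if $\Ll u$ is.

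\begin{theo}
\label{theo-pert}
Suppose {\rm (C)} and let $1\leq k\leq N$. Then
$$
\gamma_{L_h+1}+\ldots+\gamma_{L_h+k}\;=\;\lambda^2\int\Ll g\;d\nu_k\;+\;\Oo(\lambda^3)\;.
$$
The Markov process on orthonormal isotropic frames has invariant measures under which the span of the first $L_h+k$ vectors converges in law, as $\lambda\to0$, to $\Ee_u\oplus V$ with $V$ distributed according to $\nu_k$. In particular, the {\rm RPP} can only hold if every $\nu_k$ is the Haar measure.
\end{theo}

The hyperbolic channels are eliminated by a Schur complement, as in \cite{SV}. We need this with control for all times. Let $\EE_{n-1}$ be the conditional expectation given $\Pp_1,\ldots,\Pp_{n-1}$.

\begin{lemma}
\label{lem-reduce}
For small $\lambda$ there are $t_n\in\HS(2N,\KM)$ and $\Nn_n=\one+\Oo(\lambda)$, depending only on $\Pp_1,\ldots,\Pp_n$, such that the following holds uniformly in $n$ and in the realization.

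\noindent{\rm (i)} $t_n=\Rr_\eta\exp(\lambda\Pp_{n,ee}+\lambda^2\Qq_n)$ with $\Qq_n=\Oo(1)$ and $\EE_{n-1}\Qq_n=\Qq+\Oo(\lambda)$.

\noindent{\rm (ii)} $\Tt_n\cdots\Tt_1(\Ee_u\oplus V)=\Nn_n(\Ee_u\oplus t_n\cdots t_1V)$ for every subspace $V\subset\Ee_e$.

\noindent{\rm (iii)} $\log s_{L_h+p}(\Tt_n\cdots\Tt_1)=\log s_p(t_n\cdots t_1)+\Oo(1)$ for $1\leq p\leq N$.
\end{lemma}

\Proof Any $\Tt$ near $\one$ factorizes uniquely and smoothly as $\Tt=\Nn\Bb$, with $\Nn$ unipotent block lower triangular and $\Bb$ block upper triangular. The automorphism $\Tt\mapsto\Jj^{-1}(\Tt^*)^{-1}\Jj$ preserves both triangular groups. So if $\Tt\in\HS(2L,\KM)$, both factors are in this group, and $\Bb_{ee}=\Tt_{ee}-\Tt_{eu}\Tt_{uu}^{-1}\Tt_{ue}$ lies in $\HS(2N,\KM)$. Starting from $\Nn_0=\one$, factorize $e^{\lambda\Pp_n}\Nn_{n-1}=\Nn'\Bb'$ and set
$$
\Nn_n=\Rr\Nn'\Rr^{-1}\;,\qquad\Bb_n=\Rr\Bb'\;,\qquad t_n=(\Bb_n)_{ee}\;.
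$$
Conjugation by $\Rr$ contracts strictly lower triangular block matrices by a factor $\theta<1$. Hence $\|\Nn_n-\one\|\leq\theta(\|\Nn_{n-1}-\one\|+c\lambda)$. By induction the construction continues for all $n$, with $\Nn_n=\one+\Oo(\lambda)$ and $\Bb_n=\Rr+\Oo(\lambda)$. As $\Tt_n\cdots\Tt_1=\Nn_n\Bb_n\cdots\Bb_1$, (ii) follows.

Let $F(\Yy,\Nn)$ be the logarithm of the middle block of the upper triangular factor of $e^\Yy\Nn$. It is smooth and vanishes at $\Yy=0$, so
$$
F(\Yy,\Nn)\;=\;F_1(\Nn)[\Yy]+F_2(\Nn)[\Yy,\Yy]+\Oo(\|\Yy\|^3)\;.
$$
Expanding the Schur complement gives $F_1(\one)[\Yy]=\Yy_{ee}$ and $F_2(\one)[\Yy,\Yy]=\frac12(\Yy_{es}\Yy_{se}-\Yy_{eu}\Yy_{ue})$. Therefore
$$
\Qq_n\;=\;\lambda^{-1}\bigl(F_1(\Nn_{n-1})-F_1(\one)\bigr)[\Pp_n]+F_2(\one)[\Pp_n,\Pp_n]+\Oo(\lambda)\;.
$$
The first term is bounded and has conditional mean zero. This proves (i).

Finally write $\Bb_n=\Dd_n\Uu_n$ with $\Dd_n$ block diagonal and $\Uu_n$ unipotent. Then $\Bb_n\cdots\Bb_1=\Dd_n\cdots\Dd_1\,\Uu_n'\cdots\Uu_1'$, where $\Uu_m'=(\Dd_{m-1}\cdots\Dd_1)^{-1}\Uu_m(\Dd_{m-1}\cdots\Dd_1)$. The singular values of the three blocks of $\Dd_m=\Rr+\Oo(\lambda)$ lie in three fixed disjoint compact intervals, in decreasing order. So $\Uu_m'-\one$ decays exponentially in $m$, and $\Uu_n'\cdots\Uu_1'$ and its inverse are bounded. This implies (iii).
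\eop

\noindent{\bf Proof of Theorem~\ref{theo-pert}.} Let $X_n=t_n\cdots t_1X_0$, with span $V_n$, and let $f$ be admissible and $\Theta$-invariant. Taylor's formula and Lemma~\ref{lem-reduce}(i) give
$$
\EE_{n-1}f(X_n)\;=\;f(X_{n-1})+\lambda^2\,\Ll_\one f(V_{n-1})+\Oo(\lambda^3)\;.
$$
The translates $(\Ll_\one f)\circ\Uu^{-1}=\Ll_\Uu f$ are linear combinations of first and second derivatives of $f$. They span a finite-dimensional space, and their average is $\Ll f$. On this space, composition with $\Rr_\eta$ is an $L^2(dV)$-isometry, and averaging is the orthogonal projection onto its fixed vectors. Hence $\Ll_\one f-\Ll f=h-h\circ\Rr_\eta$ with a smooth $h$. As $h(V_n)=h(\Rr_\eta V_{n-1})+\Oo(\lambda)$, summation yields, uniformly in $X_0$,
\begin{equation}
\label{eq-telescope}
\frac1n\,\EE\bigl(f(X_n)-f(X_0)\bigr)\;=\;\frac{\lambda^2}n\sum_{m=0}^{n-1}\EE\,\Ll f(V_m)+\Oo(\lambda^3)+\Oo(n^{-1})\;.
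\end{equation}
Choose $f=g+u$ such that $\Ll f$ is the constant $\int\Ll g\,d\nu_k$. Integrating over $V_0$ and using Lemmas~\ref{lem-sing} and \ref{lem-reduce}(iii) proves the expansion.

Now start the Markov process at a frame whose first $L_h$ vectors span $\Ee_u$ and whose other vectors lie in $\Ee_e$. Every limit point of the Ces\`aro averages of its laws is an invariant measure. By Lemma~\ref{lem-reduce}(ii) it suffices to show that the corresponding limit points $\mu_\lambda$ for $V_n$ converge to $\nu_k$. Taking $f$ of weight $0$ in \eqref{eq-telescope} gives $\int\phi\,d\mu_\lambda=\int\phi\,d\nu_k+\Oo(\lambda)$ for every smooth $\Theta$-invariant $\phi$. Any limit point of $\mu_\lambda$ as $\lambda\to0$ is $\Theta$-invariant, because $t_n=\Rr_\eta+\Oo(\lambda)$. It therefore equals $\nu_k$.
\eop

\section{Closed formulas for the Lyapunov exponents}
\label{sec-main}

We keep the setting of Section~\ref{sec-pert} and make two assumptions, which are checked for the models in Section~\ref{sec-models}.

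\vspace{.2cm}

\noindent(V) There are $v=\diag(v_1,\ldots,v_N)>0$ and $\sigma>0$ such that
$$
\Pp_{ee}\;=\;\begin{pmatrix}0&0\\v^{-1/2}Wv^{-1/2}&0\end{pmatrix}\;,\qquad W=W^*\;,
$$
where $\EE\,W_{aa}^2=2\sigma^2/\beta$ and, for $a<b$, the $\beta$ real components of $W_{ab}$ are uncorrelated with variance $\sigma^2/\beta$. Different entries may be correlated in any way.

\vspace{.1cm}

\noindent(NR) $\sum_an_a\eta_a\notin2\pi\ZM$ for all $n\in\ZM^N$ with $\sum_a|n_a|\in\{2,4\}$.

\vspace{.2cm}

Let $\Delta_j$ and $D$ be as in \eqref{eq-Hurwitz}, and let $\widetilde\Delta_j$ be the Hurwitz determinants of the doubled list $v_1,v_1,\ldots,v_N,v_N$. Set
$$
\tau_j^\RM=\frac{\Delta_j}{\Delta_{j-1}}\;,\qquad
\tau_j^\CM=\frac{\Delta_j}{\Delta_{j-2}}\;,\qquad
\tau_j^\HM=\frac{\widetilde\Delta_{2j-1}}{\widetilde\Delta_{2j-3}}\;.
$$

\begin{theo}
\label{theo-main}
Suppose {\rm (V)} and {\rm (NR)}. Then {\rm (C)} holds and, for $j=1,\ldots,N$,
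\begin{equation}
\label{eq-main}
\gamma_{L+1-j}\;=\;\frac{\lambda^2\sigma^2}{4\beta}\;D\log\tau_j^\KM\;+\;\Oo(\lambda^3)\;.
\end{equation}
With $\Phi$ an orthonormal frame of $V$, the limit measures of Theorem~{\rm\ref{theo-pert}} are
\begin{equation}
\label{eq-density}
\nu_k(dV)\;\propto\;\det\bigl(\Phi^*\diag(v,v)\,\Phi\bigr)^{-\frac\beta2(2N-k-1)-1}\,dV\;.
\end{equation}
In particular, the {\rm RPP} fails unless all $v_a$ are equal.
\end{theo}

In all three classes $\tau_1^\KM\propto\sum_av_a$. Moreover, $\tau_j^\KM$ is homogeneous of degree $\beta(j-1)+1$. For equal velocities this gives $D\log\tau_j^\KM=(\beta(j-1)+1)/v_1^2$, and \eqref{eq-main} reduces to the formula of \cite[Theorem~1]{RS}. The Hurwitz determinants enter through the following integral.

\begin{lemma}
\label{lem-Z}
Let $Z_k(v)=\int_{\XM_k}e^{-\|P\|^2-\|vQ\|^2}d\omega$ and $Z_0=1$. Then $Z_{k-1}/Z_k$ equals $\tau^\KM_{N+1-k}$ up to a factor independent of $v$.
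\end{lemma}

\Proof Using \eqref{eq-gauss} and then integrating over the rows of $Q$,
$$
Z_k\;\propto\;\int_{Y^*=-Y}\prod_{a=1}^N\det(v_a^2+Y^*Y)^{-\beta/2}\,dY\;.
$$
We apply Weyl's integration formula on this compact Lie algebra. Its Jacobian is $\prod_{i<j}(y_i-y_j)^2$ for $\mathfrak u(k)$ and $\prod_{i<j}(y_i^2-y_j^2)^2$ for $\mathfrak{so}(2m)$. For $\mathfrak{so}(2m+1)$ and $\mathfrak{sp}(k)$ the latter is multiplied by $\prod_iy_i^2$. Let $h_i$ be the squared norm of the monic orthogonal polynomial of degree $i$ for the even weight $\prod_a(v_a^2+y^2)^{-1}$ on $\RM$, and $\tilde h_i$ the same for the square of this weight. Expressing the Vandermonde determinants through these polynomials gives
$$
Z_k\;\propto\;\begin{cases}
h_0h_1\cdots h_{k-1}\;,&\KM=\CM\;,\\
h_0h_2\cdots h_{k-2}\;,&\KM=\RM\;,\;k\mbox{ even}\;,\\
e_N^{-1}\,h_1h_3\cdots h_{k-2}\;,&\KM=\RM\;,\;k\mbox{ odd}\;,\\
\tilde h_1\tilde h_3\cdots\tilde h_{2k-1}\;,&\KM=\HM\;.
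\end{cases}
$$
By Lemma~\ref{lem-Routh} in the appendix, $h_{N-j}=\pi\Delta_{j-2}/\Delta_j$ and $\tilde h_{2N-j}=\pi\widetilde\Delta_{j-2}/\widetilde\Delta_j$. This settles $\CM$ and $\HM$. For $\RM$ the product telescopes. As $\Delta_N=e_N\Delta_{N-1}$, it gives $Z_k\propto\Delta_{N-k}/\Delta_N$ for both parities of $k$.
\eop

\noindent{\bf Proof of Theorem~\ref{theo-main}.} Let $\TM$ be the torus of all rotations $\Rr_\theta$, $\theta\in\RM^N$. It contains $\Jj$, and it acts on $\hs(2N,\KM)$ with characters $e^{\imath(\pm\theta_a\pm\theta_b)}$. By (NR), averages over $\Theta$ and over $\TM$ agree on $\hs(2N,\KM)$ and on its tensor square, and every $\Theta$-invariant subspace of $\hs(2N,\KM)$ is $\TM$-invariant. Write $\Pp_{ee}=\sum_{a\leq b}\Pp^{ab}$, where $\Pp^{ab}$ contains the entries $W_{ab}$ and $W_{ba}$. For $a<b$, only the four characters $e^{\imath(\pm\theta_a\pm\theta_b)}$ occur in $\Pp^{ab}$. In channel $a$, the matrix $\Pp^{aa}$ is a multiple of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The first summand carries the characters $e^{\pm2\imath\theta_a}$, and the second lies in the Lie algebra $\mathfrak t$ of $\TM$.

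We first check (C). Being $\TM$-invariant, $\mathfrak s$ contains the isotypic components of its elements. So it contains $\left(\begin{smallmatrix}0&0\\B&0\end{smallmatrix}\right)$ for every self-adjoint $B$ with zero diagonal. In each channel it also contains all rotations of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and these generate $\mathfrak{sl}(2,\RM)$. The Lie algebra generated by $\mathfrak s$ therefore contains $\left(\begin{smallmatrix}0&0\\B&0\end{smallmatrix}\right)$ and, by conjugation with $\Jj$, also $\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$ for all $B=B^*$. For $N\geq2$ these generate ${\rm Sp}(2N,\RM)$, ${\rm SU}(N,N)$ or ${\rm SO}^*(4N)$, which are transitive on each $\GM_k$. For $N=1$ they generate ${\rm SL}(2,\RM)$, which is transitive on the circle $\GM_1$.

Next write a frame in the coordinates of the normal form as $X=\binom{v^{1/2}Q}{v^{-1/2}P}$. This change of variables lies in $\HS(2N,\KM)$, so it preserves $\omega$ and admissibility. Use Section~\ref{sec-identity} in the variables $(Q,P)$ with $A=-v^2$. Then $\partial_{\Pp_{ee}}$ is the field $\dot P=WQ$, the flow of $\Ff$ is $X\mapsto\Rr_{-tv}X$, and
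$$
K\;=\;\|P\|^2+\|vQ\|^2\;=\;\Tr\bigl(X^*\diag(v,v)X\bigr)\;.
$$
Let $\nu$ be the image of $Z_k^{-1}e^{-K}\omega$ on $\GM_k$. It is $\TM$-invariant. Substituting $b\mapsto(\Phi^*\diag(v,v)\Phi)^{-1/2}b$ in \eqref{eq-polar} shows that $\nu$ is the measure in \eqref{eq-density}.

By (V), one has $\frac12\sum_{a\leq b}\EE\,\partial_{\Pp^{ab}}^2=\frac{\sigma^2}\beta\Lambda$. In a mixed term $\partial_{\Pp^{ab}}\partial_{\Pp^{a'b'}}$ with $(a,b)\neq(a',b')$, two characters can cancel only if both are trivial. Hence
$$
\Ll f\;=\;\frac{\sigma^2}\beta\int_\TM\bigl(\Lambda(f\circ\Uu)\bigr)\circ\Uu^{-1}\,d\Uu\;+\;\Ll'f\;,
$$
where $\Ll'$ is a linear combination of $\partial_{\bar\Qq}$ and of products $\partial_\Yy\partial_{\Yy'}$ with $\Yy,\Yy'\in\mathfrak t$. All these Lie algebra elements commute with $\TM$, and so with $\Jj$ and $\Jj\diag(v,v)$. They are therefore anti-self-adjoint and commute with $\diag(v,v)$. Their flows preserve $g$, $K$ and $\omega$, so $\int\Ll'f\,d\nu=0$ for every admissible $f$.

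If $f$ has weight $\alpha$, its average $\bar f$ over $\TM$ has weight $\alpha$ and satisfies $\Ff\bar f=0$. Proposition~\ref{prop-ibp}(ii) and $DK=2\Tr M$ now give
$$
\int\Ll f\,d\nu\;=\;\frac{\sigma^2}\beta\int\Lambda\bar f\,d\nu\;=\;\frac{\alpha\sigma^2}{2\beta Z_k}\int\Tr M\,e^{-K}d\omega\;=\;-\frac{\alpha\sigma^2}{4\beta}\,D\log Z_k\;.
$$
The case $\alpha=0$ shows $\nu=\nu_k$. The case $f=g$, inserted in Theorem~\ref{theo-pert} for $k$ and $k-1$, gives \eqref{eq-main} by Lemma~\ref{lem-Z}. Finally, the density of $\nu_1$ is constant only if all $v_a$ agree, as one sees on the coordinate axes.
\eop

\noindent{\bf Remark.} Suppose that $W$ has the full Gaussian covariance $\EE\langle W,B\rangle^2=\frac{2\sigma^2}\beta\|B\|^2$ and that $v_a=v_b$ whenever $\eta_a=\eta_b$. Then it suffices to impose (NR) on the distinct values among the $\eta_a$. Indeed, let $\TM$ be the subtorus with $\theta_a=\theta_b$ whenever $\eta_a=\eta_b$. It still contains $\Jj$ and the flow of $\Ff$. Now $\mathfrak s$ contains all $\left(\begin{smallmatrix}0&0\\B&0\end{smallmatrix}\right)$ and $\frac12\EE\,\partial^2_{\Pp_{ee}}=\frac{\sigma^2}\beta\Lambda$ from the outset, and the rest of the proof is unchanged.

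\section{Magnetic Anderson model and Wegner models}
\label{sec-models}

\begin{theo}
\label{theo-models}
For the Hamiltonian \eqref{eq-H}, the conclusions of Theorem~{\rm\ref{theo-main}} hold with $v_a=\sin\eta_a$, except at finitely many energies, in each of the following cases.

\noindent{\rm (i)} The Anderson model on a tube with $L\varphi\notin\pi\ZM$, if $L$ is odd or $|E|\geq2$. Here $\KM=\CM$ and $\sigma^2=1/L$.

\noindent{\rm (ii)} Any $\KM$, $L$ and $A$, if $\EE\langle w_n,B\rangle^2=\frac{2\sigma^2}\beta\|B\|^2$ for all $B=B^*$, with $\sigma>0$.
\end{theo}

\Proof We use the normal form of \cite[Section~7]{RS}. In an eigenbasis of $A$, with $W$ the matrix of $w_n$, the transfer matrix is
$$
\begin{pmatrix}E-\epsilon&-\one\\\one&0\end{pmatrix}\;\exp\begin{pmatrix}0&0\\\lambda W&0\end{pmatrix}\;.
$$
Exclude the band edges. Diagonalize each hyperbolic channel in ${\rm SL}(2,\RM)$, and conjugate each elliptic channel with $v_a^{-1/2}\left(\begin{smallmatrix}1&0\\\cos\eta_a&\sin\eta_a\end{smallmatrix}\right)$. This produces $\Rr e^{\lambda\Pp}$ with $\Pp_{ee}$ of the form in (V), where $W$ is restricted to the elliptic channels.

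In case (ii) the covariance is unchanged by the diagonalization of $A$ and by the restriction, so the remark above applies. In case (i) the eigenvalues $2\cos(\varphi+2\pi a/L)$ are simple, and $W_{ab}=\frac1L\sum_xw_{n,x}e^{2\pi\imath(b-a)x/L}$. Thus $\EE|W_{ab}|^2=1/L$ for all $a,b$, and $\EE\,W_{ab}^2=0$ unless $2(a-b)\in L\ZM$. For $a\neq b$ this exception requires $L$ even and $\epsilon_b=-\epsilon_a$, and then both channels can be elliptic only if $|E|<2$. So (V) holds.

It remains to check (NR) for distinct $\epsilon_a$. Fix an interval between consecutive band edges and $n\neq0$. The function $\prod_ae^{\imath n_a\eta_a(E)}$ is analytic and algebraic there. So it takes the value $1$ finitely often, unless it is constant. If it were constant, $\sum_an_a(4-(E-\epsilon_a)^2)^{-1/2}$ would vanish identically, also after continuation to the upper half-plane. But if $\epsilon_a$ is the largest eigenvalue with $n_a\neq0$, exactly one term diverges as $E\to\epsilon_a+2$.
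\eop

Case (i) is formula \eqref{eq-magnetic}. The same proof covers the slabs of \cite[Section~10]{RS} when the side length is odd and the fluxes make the transverse spectrum simple.

\section{Anderson model without magnetic flux}
\label{sec-real}

For $\varphi=0$ one has $\KM=\RM$, and the variances are not those of (V). Theorem~\ref{theo-pert} still applies.

\begin{theo}
\label{theo-real}
Consider the Anderson model on a tube with $\varphi=0$ and $L\geq3$, at an energy which is not a band edge and at which $N\geq1$.

\noindent{\rm (i)} Hypothesis {\rm (C)} holds, and hence so does the expansion of Theorem~{\rm\ref{theo-pert}}.

\noindent{\rm (ii)} If $N\geq2$, then $\nu_1$ is not the Haar measure, so the {\rm RPP} is false.

\noindent{\rm (iii)} If $L$ is odd and the elliptic channels form one degenerate pair with velocity $v<1$, then
$$
\gamma_{L-1}\;=\;\frac{\lambda^2}{4Lv^2}\Bigl(\frac12+\frac{3\sqrt3}{2\pi}\Bigr)+\Oo(\lambda^3)\;.
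$$
\end{theo}

Case (iii) occurs on an interval of energies at the bottom of the unperturbed spectrum. The formula of \cite{RS} has $\frac43$ in place of the bracket, which is approximately $1.327$. So that formula is close to the true value here, but no rational function of the velocities with rational coefficients can be exact for this model.

\vspace{.2cm}

\Proof Use the normal form of Section~\ref{sec-models} with real eigenvectors $\phi_a$ and eigenvalues $\epsilon_a=2\cos\theta_a$. In each two-dimensional eigenspace choose $\sqrt{2/L}\cos(\theta_ax+\frac\pi8)$ and $\sqrt{2/L}\sin(\theta_ax+\frac\pi8)$. Then $c_a=L\sum_x\phi_a(x)^4$ is $\frac32$ for double and $1$ for simple eigenvalues. Sums over $a$ and $b$ below run over the elliptic channels.

(i) For $u,u'\in\RM^{2N}$ write $\Omega(u,u')=u^t\Jj u'$ and $u\cdot u'=\frac12(uu'^t+u'u^t)\Jj$. Then
\begin{equation}
\label{eq-bracket}
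[u\cdot u',u''\cdot u'']\;=\;\Omega(u',u'')\,u\cdot u''+\Omega(u,u'')\,u'\cdot u''\;.
\end{equation}
Let $y_x=(v_a^{-1/2}\phi_a(x))_a$ and $u_{x,n}=\Rr_\eta^n\binom0{y_x}$. These vectors span $\RM^{2N}$, and $u_{x,n}\cdot u_{x,n}\in\mathfrak s$. Join two of them by an edge if their $\Omega$-product is non-zero. One has
$$
\Omega(u_{x,n},u_{x',n+m})\;=\;-\frac1L\sum_a\cos\bigl(\theta_a(x-x')\bigr)\,\frac{\sin(m\eta_a)}{\sin\eta_a}\;.
$$
This is non-zero for $x'=x$ and $m=1$. For $x'=x+1$ and $m=1,2$ it is proportional to $\sum_a\epsilon_a$ and $\sum_a\epsilon_a(E-\epsilon_a)$. If both sums vanished, all elliptic $\epsilon_a$ would be $0$. Then $4$ divides $L$ and $|E|<2$, so either one of the channels $\epsilon=\pm2$ is elliptic or $E$ is a band edge, a contradiction. Hence the graph is connected. By \eqref{eq-bracket} and induction on the graph distance, the Lie algebra generated by $\mathfrak s$ contains $u\cdot u'$ for any two vertices. It is therefore all of $\hs(2N,\RM)$.

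(ii) Here $\GM_1$ is the projective space of $\RM^{2N}$. If $\rho>0$ is even and homogeneous of degree $-2N$, a symplectic matrix $\Tt$ maps $\rho\,dV$ to $(\rho\circ\Tt^{-1})\,dV$. So $\rho\,dV\propto\nu_1$ if and only if
\begin{equation}
\label{eq-adjoint}
\textstyle\bigl(\sum_i\partial_{\Yy_i}^2-\partial_{\bar\Qq}\bigr)\rho\;=\;0\;.
\end{equation}
The matrix $\bar\Qq$ commutes with $\Rr_\eta-\Rr_\eta^{-1}=2\Jj\diag(v,v)$, hence with $\Jj$, and so it is antisymmetric. For $\rho(\xi)=\|\xi\|^{-2N}$ and $\|\xi\|=1$, equation \eqref{eq-adjoint} thus says that
$$
\EE\,\|\Pp_{ee}\xi\|^2\;=\;2(N+1)\;\EE\,\langle\xi,\Pp_{ee}\xi\rangle^2
$$
after averaging over the $\Theta$-orbit of $\xi$. Take the orbit $(\cos n\eta_a,\sin n\eta_a)$ in channel $a$. Since $\sum_bv_b^{-1}\phi_b(x)^2$ does not depend on $x$, the left side averages to $\frac1{2Lv_a}\sum_bv_b^{-1}$. The right side vanishes if $\eta_a=\frac\pi2$, which is already a contradiction. Otherwise it averages to $\frac{(N+1)c_a}{4Lv_a^2}$. So $(N+1)v_a^{-1}=2c_a^{-1}\sum_bv_b^{-1}$ for all $a$, and summing gives $N+1=2\sum_ac_a^{-1}$. If $m$ elliptic eigenvalues are simple, this reads $N+2m=3$. As $N-m$ is even, it forces $N=1$.

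(iii) Identify $\xi=\binom qp$ with $z=q+\imath p\in\CM^2$, and let $z_\pm$ be the components of $z$ along the two transverse plane waves. Then $\Rr_\eta$ is multiplication by $e^{\imath\eta}$, and $e^{4\imath\eta}\neq1$. The field $\partial_{\Pp_{ee}}$ is
$$
\dot z_+=\frac\imath{2v}\bigl(a(z_++\bar z_-)+b(z_-+\bar z_+)\bigr)\;,\qquad
\dot z_-=\frac\imath{2v}\bigl(a(z_-+\bar z_+)+\bar b(z_++\bar z_-)\bigr)\;,
$$
with Fourier coefficients $a\in\RM$ and $b\in\CM$ of the potential. They satisfy $\EE a^2=\EE|b|^2=1/L$ and $\EE b^2=\EE ab=0$. The drift $\bar\Qq$ commutes with the transverse shift, so it preserves $I_\pm=|z_\pm|^2$. After averaging over $\Theta$,
$$
\EE\,\dot I_\pm^2=\frac{I_\pm(I_\pm+2I_\mp)}{2Lv^2}\;,\qquad\EE\,\dot I_+\dot I_-=0\;,\qquad\Ll I_\pm=\EE|\dot z_\pm|^2=\frac{I_++I_-}{2Lv^2}\;.
$$
On functions of $I_\pm$, therefore, $\Ll=\frac1{4Lv^2}\sum_\pm\partial_{I_\pm}I_\pm(I_\pm+2I_\mp)\partial_{I_\pm}$. This operator annihilates $\rho=(I_+^2+I_+I_-+I_-^2)^{-1}$, so $\nu_1\propto\rho\,dV$ by \eqref{eq-adjoint}. On the unit sphere, $g=\frac12\log(I_++I_-)$ satisfies $\Ll g=\frac1{4Lv^2}(\frac12+\rho^{-1})$. Under $dV$ the variable $I_+$ is uniform on $[0,1]$, whence $\int\rho\,dV=\int_0^1\frac{dt}{1-t+t^2}=\frac{2\pi}{3\sqrt3}$. Theorem~\ref{theo-pert} with $k=1$ gives the claim.
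\eop

\section*{Appendix: Orthogonal polynomials and Hurwitz determinants}

The following fact is classical in control theory, compare \cite[Chapter~5]{Ast}. A proof is included for convenience.

\begin{lemma}
\label{lem-Routh}
Let $p(z)=\prod_{a=1}^n(z+x_a)$ with all $x_a>0$, and let $\Delta_j$ be its Hurwitz determinants. For $1\leq j\leq n$, the monic orthogonal polynomial of degree $n-j$ for the weight $|p(\imath y)|^{-2}$ on $\RM$ has squared norm $\pi\Delta_{j-2}/\Delta_j$.
\end{lemma}

\Proof Split $p=f_0+f_1$ into the parts with the parities of $n$ and $n-1$. By the Routh--Hurwitz theorem \cite[Chapter~XV]{Gan}, Euclid's algorithm takes the form
$$
f_{j+1}\;=\;f_{j-1}-\alpha_j\,z\,f_j\;,\qquad1\leq j\leq n\;,\qquad f_{n+1}=0\;,
$$
where $f_j$ has degree $n-j$ and leading coefficient $r_j=\Delta_j/\Delta_{j-1}>0$, and $\alpha_j=r_{j-1}/r_j$. Let $F=(f_1,\ldots,f_n)^t/p$, $\alpha=\diag(\alpha_j)$ and $\zeta=(1,0,\ldots,0)^t$. Since $f_0/p=1-F_1$, the recursion reads $z\alpha F=(\Sigma-\zeta\zeta^t)F+\zeta$ with a real antisymmetric matrix $\Sigma$. Thus $F=(z-B)^{-1}\xi$, where $B=\alpha^{-1}(\Sigma-\zeta\zeta^t)$ and $\xi=\alpha^{-1}\zeta$. As $F_n=r_n/p$, the characteristic polynomial of $B$ is $p$. By Plancherel's theorem,
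$$
G\;=\;\frac1{2\pi}\int_\RM F(\imath y)F(\imath y)^*\,dy\;=\;\int_0^\infty e^{sB}\xi\xi^te^{sB^t}ds
$$
is the unique solution of $BG+GB^t=-\xi\xi^t$. Substitution shows $G=\frac12\alpha^{-1}$. Hence the polynomials $f_j(\imath y)$ are orthogonal with squared norms $\pi r_j/r_{j-1}$. Dividing by $r_j^2$ gives the claim.
\eop

\begin{thebibliography}{XKM}

\bibitem[Ast]{Ast} K.~J.~\AA str\"om, {\sl Introduction to Stochastic Control Theory}, Academic Press, 1970.

\bibitem[BR]{BR} S.~Bachmann, W.~De Roeck, {\sl From the Anderson model on a strip to the DMPK equation and random matrix theory}, J. Stat. Phys. {\bf 139} (2010), arXiv:0912.1574.

\bibitem[Bee]{Bee} C.~W.~J.~Beenakker, {\sl Random-matrix theory of quantum transport}, Rev. Mod. Phys. {\bf 69}, 731--808 (1997).

\bibitem[Fyo]{Fyo} Y.~V.~Fyodorov, {\sl The $N$-channel white-noise Schr\"odinger operator in all three Dyson classes. I. Explicit stationary admittance distribution, density of states and outgoing Kontsevich matrix Airy integrals}, arXiv:2611.21067.

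\bibitem[FL]{FL} Y.~V.~Fyodorov, P.~Le Doussal, {\sl Exact spectral integrability of a finite-channel random Schr\"odinger operator: from fermionization of the Dyson--Riccati gas to Kontsevich integral}, arXiv:2610.27154.

\bibitem[Gan]{Gan} F.~R.~Gantmacher, {\sl The Theory of Matrices}, Vol.~2, Chelsea, 1959.

\bibitem[Gra]{Gra} A.~Grabsch, {\sl Exact Lyapunov spectrum and localization length of the multichannel disordered Schr\"odinger equation}, arXiv:2611.34455.

\bibitem[LSS]{LSS} A.~W.~W.~Ludwig, H.~Schulz-Baldes, M.~Stolz, {\sl Lyapunov spectra for all symmetry classes of quasi-one-dimensional disordered systems of non-interacting Fermions}, arXiv:1212.0322.

\bibitem[RS]{RS} R.~A.~R\"omer, H.~Schulz-Baldes, {\sl The random phase property and the Lyapunov spectrum for disordered multi-channel systems}, J. Stat. Phys. {\bf 140} (2010), arXiv:0910.5808.

\bibitem[SS]{SS} C.~Sadel, H.~Schulz-Baldes, {\sl Random Lie group actions on compact manifolds: a perturbative analysis}, Ann. Probab. {\bf 38}, 2224--2257 (2010).

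\bibitem[SV]{SV} C.~Sadel, B.~Vir\'ag, {\sl A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes}, Commun. Math. Phys. {\bf 343} (2016), arXiv:1411.1040.

\bibitem[SB]{SB} H.~Schulz-Baldes, {\sl Perturbation theory for Lyapunov exponents of an Anderson model on a strip}, Geom. Funct. Anal. {\bf 14} (2004), arXiv:math-ph/0405018.

\bibitem[XKM]{XKM} H.-Y.~Xie, V.~E.~Kravtsov, M.~M\"uller, {\sl Anderson localization of one-dimensional hybrid particles}, arXiv:1205.3278.

\end{thebibliography}

\end{document}
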